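\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\DMRD}{\mathsf{DMRD}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\M}{\mathsf M}
\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}
\newcommand{\Sl}{\mathsf S}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\ser}[1]{\kk\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
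\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Double shuffle torsors for arbitrary abelian groups,\\
without relations of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.}
Racinet proved that the double shuffle scheme of a finite group of roots of
unity, cut down by linear relations of weight one, is a trivial torsor over
the affine line. We drop these relations and allow any abelian group, finite
or not. The scheme is still a trivial torsor. Its base is a cone which agrees,
up to nilpotents, with an explicit intersection of quadrics governed by the
circular orders of the group. For finite groups we find all the irreducible
components and decide exactly when the scheme is reduced. At prime level $p$,
the nilpotents of weight two form a space whose dimension is the genus of
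$X_1(p)$.

\medskip
\noindent\textbf{R\'esum\'e.}
Pour tout groupe ab\'elien, et sans relations de poids un, le sch\'ema des
doubles m\'elanges est un torseur trivial. Sa base est, aux nilpotents pr\`es,
une intersection explicite de quadriques. Pour un groupe fini, nous en
d\'eterminons les composantes et disons quand elle est r\'eduite.
\par}

\section{Abridged version}

Multiple polylogarithms can be multiplied as iterated integrals or as iterated
sums. The resulting double shuffle relations make sense when the arguments,
called \emph{colours}, lie in any abelian group $\G$. They define an affine
$\Q$-scheme $\DMR(\G)$.

The main theorem of Racinet's note \cite{R1}, proved in full in
\cite[Th\'eor\`eme~I]{R2}, concerns a finite cyclic group embedded in $\C^*$.
It uses additional \emph{relations of weight one}, which depend on the
embedding and fix the ratios of the numbers $\log(1-\s)-\log(1-\s^{-1})$. The
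scheme so obtained, with or without the distribution relations, is a trivial
torsor over the affine line under a pro-unipotent group. Enriquez and Furusho
\cite{EF} and Yaddaden \cite{Y1} later related this group to stabilisers of
coproducts. The most general torsor statement we know is Yaddaden's \cite{Y2}.
It takes the disjoint union, over all embeddings of a finite cyclic group, of
the parts of Racinet's schemes where the parameter is invertible, so it also
assumes the relations of weight one. These relations are empty for cyclic
groups of order at most $4$. For other groups we know of no description of
$\DMR(\G)$ itself, beyond its special fibre and the tangent dimensions
tabulated in \cite{R1}.

Theorem~\ref{main} removes all three hypotheses: $\G$ need not be cyclic, it
need not be finite, and no relation of weight one is imposed. It applies, for
instance, to $(\Z/N)^2$, to the unit circle and to $\C^*$. The affine line is
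replaced by a cone $\B(\G)$, which we determine up to nilpotents.
Theorem~\ref{finite} describes this cone for finite groups. It shows that
Racinet's torsors are exactly the irreducible components of the larger scheme.
Thus, over a field, the double shuffle relations force the relations of weight
one for some embedding. It also shows that the formal double shuffle algebra
usually has nilpotents, so that it is not a polynomial algebra.

Sections~\ref{formal} and~\ref{mt} set up the objects, and
Section~\ref{statement} states the results. Section~\ref{two} finds the
equations of the cone. Sections~\ref{tangent}--\ref{trans} follow Racinet's
strategy of tangent space, tangent action and successive approximation. We give
the proofs in full, since his are written for finite groups. Racinet obtains
the non-emptiness of the fibres by rescaling one complex solution. In our
generality there is no such solution to start from. Section~\ref{exist} instead
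approximates circularly ordered groups by groups of roots of unity, and
constructs the remaining solutions by an explicit exponential.

Two questions are left open. We do not know whether $\B(\G)$ has further
equations, necessarily nilpotent, in weight at least $3$. Nor do we address the
conjecture of \cite{R1} that double shuffle solutions for $\G=\{1\}$ are
associators. The group on the associator side is now known, by OpenAI's proof
of the Deligne--Drinfeld conjecture (see \cite{Wi}); we do not use that result.

\section{Conventions, notation}

The letter $\kk$ denotes a $\Q$-ring, that is, a commutative $\Q$-algebra.
Schemes are viewed as functors of $\kk$, and $\OO(\cdot)$ is the coordinate
ring. The group $\G$ is abelian and written multiplicatively. We write $\mu_N$
for the group of complex $N$-th roots of unity.

We use the alphabets $X=\{x_0\}\cup\{x_\s:\s\in\G\}$ and
$Y=\{y_{n,\s}:n\ge1,\ \s\in\G\}$. The letter $x_1$ belongs to the neutral
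element. Letters of $X$ have \emph{weight} $1$, and $y_{n,\s}$ has weight $n$.
The \emph{length} of a word is its number of letters other than $x_0$. The
\emph{total colour} of a word in $Y$ is the product of its colours.

A series in $\ser X$ or $\ser Y$ is an arbitrary function $w\mapsto(\Phi|w)$ on
words. For $\Phi\in\ser X$, the symbol $(\Phi|y_{n,\s})$ means
$(\Phi|x_0^{n-1}x_\s)$. Tensor products are completed in the same way. We allow
any sum to which each word contributes finitely often. Every linear operator
below computes each output coefficient from finitely many input coefficients.
Such operators commute with these sums and are determined by their values on
words.

\section{Formal objects}\label{formal}

Let $\Delta$ be the coproduct of $\ser X$ for which the letters are primitive.
Put $Y_n=\sum_\s y_{n,\s}$ for $n\ge1$, put $Y_0=1$, and put $Y_n=0$ for $n<0$.
Let $\Delta_*$ be the algebra morphism on $\ser Y$ which preserves total colour
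and satisfies
\[
\Delta_*Y_n=\sum_{k+l=n}Y_k\otimes Y_l .
\]
Let $\rho:\ser X\to\ser Y$ be the linear map which fixes $1$, kills the words
ending in $x_0$, and satisfies
\[
\rho(x_0^{n_1-1}x_{\s_1}\cdots x_0^{n_r-1}x_{\s_r})
=y_{n_1,\s_1}\,y_{n_2,\s_2/\s_1}\cdots y_{n_r,\s_r/\s_{r-1}} .
\]
Let $t_\s$ be the automorphism $x_0\mapsto x_0$, $x_\tau\mapsto x_{\s\tau}$.
Then
\begin{equation}\label{rho}
\rho\bigl(u\,t_\s(v)\bigr)=\rho(u)\rho(v)
\quad\text{if all words of $u$ end in $x_\s$.}
\end{equation}

\begin{defi}
The set $\DMR(\G)(\kk)$ consists of the $\Phi\in\ser X$ with constant term $1$
and $(\Phi|x_0)=(\Phi|x_1)=0$, such that $\Phi$ is group-like for $\Delta$ and
$\Phi_*=\rho(\Phi_\corr\Phi)$ is group-like for $\Delta_*$. Here
\[
\Phi_\corr=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}n(\Phi|y_{n,1})\,x_1^n\Bigr).
\]
\end{defi}

Suppose now that $\G\subset\C^*$ and $\mu_d\subset\G$. There are two algebra
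morphisms to the series with colours in $\G^d=\{\s^d:\s\in\G\}$. The first,
$p_d$, sends $x_0$ to $dx_0$ and $x_\s$ to $x_{\s^d}$. The second, $i_d$, kills
the $x_\s$ with $\s\notin\G^d$ and fixes the other letters.

\begin{defi}
For $\G\subset\C^*$, the set $\DMRD^\flat(\G)(\kk)$ consists of the
$\Phi\in\DMR(\G)(\kk)$ which satisfy the distribution relation
\begin{equation}\label{dist}
p_d(\Phi)=\exp\Bigl(\sum_{\s\in\mu_d}(\Phi|x_\s)\,x_1\Bigr)\,i_d(\Phi)
\end{equation}
whenever $\mu_d\subset\G$.
\end{defi}

For finite $\G$ these are the definitions of \cite[D\'efinition~8.1]{R1}, except
that $\DMRD^\flat$ omits the relations of weight one. From now on $\M$ stands
for $\DMR(\G)$ with $\G$ arbitrary, or for $\DMRD^\flat(\G)$ with
$\G\subset\C^*$. The \emph{formal algebra} $\ZZ=\OO(\M)$ is generated by one
symbol $[w]$ for each word in $X$, subject to the coefficients of the equations
above. It is graded by weight.

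The only fact we need about polylogarithms is the following.

\begin{prop}[{\cite[\S\S4--8]{R1}, \cite[\S2]{R2}}]\label{poly}
For every $N$ there is a series $\mathcal L_N\in\DMRD^\flat(\mu_N)(\C)$ with
$(\mathcal L_N|x_\s)=-\log(1-\s)$ for $\s\ne1$ and
$(\mathcal L_N|y_{2,1})=\pi^2/6$.
\end{prop}

\section{The group $\MT(\G)$ and its infinitesimal structure}\label{mt}

We recall the formalism of \cite[\S9]{R1}. For a series $G$ with constant term
$1$, let $\kappa_G$ be the automorphism which fixes $x_0$ and sends $x_\s$ to
$t_\s(G)^{-1}x_\s t_\s(G)$. Put $G\circledast H=G\,\kappa_G(H)$. Since
$\kappa_G$ commutes with each $t_\s$, we have
$\kappa_{G\circledast H}=\kappa_G\kappa_H$, so $\circledast$ is associative. The
operator $H\mapsto G\circledast H$ is unipotent for the weight filtration. Hence
the series with constant term $1$ form a pro-unipotent group $\MT(\G)$, whether
or not $\G$ is finite.

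For $\psi$ without constant term, let $d_\psi$ be the derivation
$x_0\mapsto0$, $x_\s\mapsto[x_\s,t_\s\psi]$. The tangent operator of left
translation is $s_\psi(v)=\psi v+d_\psi(v)$, and the exponential map satisfies
\[
\Exp(\psi)\circledast H=\exp(s_\psi)(H).
\]
Three remarks will be used.
\begin{enumerate}
\item[(a)] Adding to $\psi$ a homogeneous term $\psi_n$ of weight $n$ changes
$\Exp(\psi)\circledast H$ by $\psi_n$ plus terms of higher weight, provided
$H$ has constant term $1$.
\item[(b)] We have $s_\psi(x_1v)=x_1s_\psi(v)$. If $\psi$ is a series in $x_1$
alone, then $d_\psi=0$.
\item[(c)] The maps $p_d$ and $i_d$ are morphisms for $\circledast$, because
$p_dt_\s=t_{\s^d}p_d$, and $i_dt_\s=t_\s i_d$ for $\s\in\G^d$. Moreover
$\exp(cx_1)\circledast H=H\circledast\exp(cx_1)=\exp(cx_1)H$, and coefficients
of weight one add under $\circledast$. So the solutions of \eqref{dist} form a
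subgroup of $\MT(\G)$. It contains $\Exp(\psi)$ whenever
\begin{equation}\label{lindist}
p_d(\psi)=i_d(\psi)+\sum_{\s\in\mu_d}(\psi|x_\s)\,x_1 .
\end{equation}
\end{enumerate}

\section{Statement of the main result}\label{statement}

\begin{defi}
The set $\K(\G)(\kk)$ consists of the pairs $(a,\omega)$, with $a:\G\to\kk$ and
$\omega\in\kk$, such that $a(\s^{-1})=-a(\s)$ for all $\s$ and
\begin{equation}\label{cone}
\bigl(a(\s)+a(\tau)+a(\nu)\bigr)^2=\omega
\qquad\text{whenever $\s\tau\nu=1$ and $\s,\tau,\nu\ne1$.}
\end{equation}
\end{defi}

We give $a(\s)$ weight $1$ and $\omega$ weight $2$. Then $\K=\K(\G)$ is a cone
with vertex $(0,0)$. To a series $\Phi$ we attach the pair
$\varpi(\Phi)=(a,\omega)$ defined by
\[
a(\s)=(\Phi|x_\s)-(\Phi|x_{\s^{-1}}),\qquad \omega=-6\,(\Phi|y_{2,1}).
\]

\begin{theo}\label{main}
Let $\M=\DMR(\G)$ for any abelian group $\G$, or let $\M=\DMRD^\flat(\G)$ for
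any subgroup $\G$ of $\C^*$.
\begin{enumerate}
\item[(i)] The map $\varpi$ is a morphism $\M\to\K$. Its fibre $\M_0$ over the
vertex is a subgroup scheme of $\MT(\G)$. For every $\kk$, the group $\M_0(\kk)$
acts freely and transitively by left translation on each non-empty fibre of
$\M(\kk)\to\K(\kk)$.
\item[(ii)] There is a closed subscheme $\B\subset\K$, defined by a homogeneous
ideal $J$, such that $\M\to\B$ is a trivial $\M_0$-torsor. As a graded algebra,
$\ZZ$ is the tensor product of $\OO(\B)$ and a polynomial algebra.
\item[(iii)] Every element of $J$ is nilpotent and is killed by a power of
$\omega$. In particular, the fibre over $(a,\omega)\in\K(\kk)$ is non-empty if
$\kk$ is reduced or if $\omega$ is invertible. For $\M=\DMR(\G)$, the ideal $J$
is zero in weights at most $2$.
\end{enumerate}
\end{theo}

Let $\G$ be cyclic of order $N\ge3$. An isomorphism $\iota:\G\to\mu_N$ defines a
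line $\mathbb A^1_\iota\subset\K$ with coordinate $\lambda$, by
\begin{equation}\label{line}
a(\s)=\lambda\Bigl(\frac kN-\frac12\Bigr)
\quad\text{if }\iota(\s)=e^{2\pi ik/N},\ 0<k<N,
\qquad \omega=\frac{\lambda^2}4 .
\end{equation}
The relations of weight one for $\iota$ say precisely that $\varpi(\Phi)$ lies
on this line. By (iii), the line is contained in $\B$. Restricting
Theorem~\ref{main} to it therefore gives back Racinet's theorem. For $N\le2$,
the cone $\K$ is itself the affine line.

\begin{theo}\label{finite}
Let $\G$ be finite of order $N\ge3$.
\begin{enumerate}
\item[(i)] If $\G$ is cyclic, then $\M$ has exactly $\varphi(N)/2$ irreducible
components. They are Racinet's torsors $\varpi^{-1}(\mathbb A^1_\iota)$, with
$\iota$ taken up to complex conjugation. Any two of them meet along $\M_0$.
\item[(ii)] If $\G$ is not cyclic, then $\DMR(\G)_{\mathrm{red}}=\M_0$.
\item[(iii)] For $\G=\mu_p$ with $p\ge5$ prime, the nilpotent elements of
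weight $2$ in $\OO(\DMR(\G))$ form a space of dimension $(p-5)(p-7)/24$.
\item[(iv)] The scheme $\DMR(\G)$ is reduced if and only if $\G$ has exponent
$2$ or $N\in\{3,4,5,7\}$.
\end{enumerate}
\end{theo}

\section{The relations of weight two}\label{two}

In length two, the two shuffle relations are controlled by a dihedral group.
This is a standard device for double zeta values (see \cite{GKZ,Go}).

\begin{lemm}\label{dihedral}
Let $\alpha,\beta$ be involutions of a set $\Omega$ such that
$r=\alpha\circ\beta$ satisfies $r^6=\mathrm{id}$. Let $U,V:\Omega\to\kk$ satisfy
$U\circ\alpha=U$ and $V\circ\beta=V$. The system
\[
G+G\circ\alpha=U,\qquad G+G\circ\beta=V
\]
has a solution $G:\Omega\to\kk$ if and only if $\sum_{j=0}^5(U-V)\circ r^j=0$.
\end{lemm}

\begin{proof}
If $G$ is a solution and $H=G\circ\alpha$, then $U-V=H-H\circ r$, and the sum
telescopes. Conversely, suppose that the sum vanishes. Then
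$H=-\frac16\sum_{j=0}^5j\,(U-V)\circ r^j$ satisfies $H-H\circ r=U-V$. Put
$G_0=H\circ\alpha$. The function
\[
E=U-G_0-G_0\circ\alpha=V-G_0-G_0\circ\beta
\]
is invariant under both involutions, so $G_0+E/2$ is a solution.
\end{proof}

\begin{prop}\label{weight2}
If $\Phi\in\DMR(\G)(\kk)$, then $\varpi(\Phi)=(a,\omega)$ lies in $\K(\kk)$, and
\begin{equation}\label{bern}
(\Phi|y_{2,\s})+(\Phi|y_{2,\s^{-1}})=
\begin{cases}-a(\s)^2/2+\omega/6&\text{if }\s\ne1,\\
-\omega/3&\text{if }\s=1.\end{cases}
\end{equation}
Moreover, the map $\OO(\K)\to\OO(\DMR(\G))$ is injective in weights at most $2$.
\end{prop}

\begin{proof}
Write $f(\s)=(\Phi|x_\s)$, $q(\s)=(\Phi|x_0x_\s)$ and
$G(\s,\tau)=(\Phi|x_\s x_\tau)$. The shuffle relations with $x_0$ say only that
$(\Phi|x_\s x_0)=-q(\s)$ and $(\Phi|x_0^2)=0$. The other equations of weight $2$
form the system of Lemma~\ref{dihedral} on $\G^2$, with
\begin{align*}
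\alpha(\s,\tau)&=(\tau,\s),& U(\s,\tau)&=f(\s)f(\tau),\\
\beta(\s,\tau)&=(\tau/\s,\tau),&
V(\s,\tau)&=f(\s)f(\tau/\s)-q(\tau)+q(1)\,\mathbf 1_{\s=\tau=1}.
\end{align*}
The last term comes from $\Phi_\corr$. If $\s\tau\nu=1$, the successive images
of $(\s,\nu^{-1})$ under $r$ are
\[
(\s,\nu^{-1}),\ (\nu^{-1},\tau),\ (\tau,\s^{-1}),\ (\s^{-1},\nu),\
(\nu,\tau^{-1}),\ (\tau^{-1},\s).
\]
Put $b(\s)=q(\s)+q(\s^{-1})$, so that $b(1)=-\omega/3$. The condition of the
lemma becomes
\begin{equation}\label{three}
a(\s)a(\tau)+a(\tau)a(\nu)+a(\nu)a(\s)
=b(\s)+b(\tau)+b(\nu)+\omega\,\mathbf 1_{\s=\tau=\nu=1}.
\end{equation}
When all three colours are $1$, this is automatic. When exactly one of them is
$1$, it is \eqref{bern}. When none is $1$, substituting \eqref{bern} turns it
into \eqref{cone}.

Conversely, take the universal point $(a,\omega)$ over $\OO(\K)$. Define $b$ by
the right side of \eqref{bern}, and put $f=a/2$ and $q=b/2$. Then \eqref{three}
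holds, so the lemma provides $G$, homogeneous of weight $2$. Sending the symbols
of weight at least $3$ to zero, we obtain a graded morphism
$\OO(\DMR(\G))\to\OO(\K)/\OO(\K)_{\ge3}$. Its restriction to $\OO(\K)$ is the
quotient map, which proves the injectivity.
\end{proof}

\section{The tangent space $\m_0$}\label{tangent}

For a series $\psi$, put
$\psi_\corr=\sum_{n\ge2}\frac{(-1)^{n-1}}n(\psi|y_{n,1})\,x_1^n$.

\begin{defi}
The module $\m_0(\kk)$ consists of the $\Delta$-primitive series $\psi$ with
$(\psi|x_0)=(\psi|x_1)=0$, such that $\rho(\psi+\psi_\corr)$ is
$\Delta_*$-primitive and
\begin{equation}\label{parity}
(\psi|y_{n,\s})+(-1)^n(\psi|y_{n,\s^{-1}})=0\qquad(n\ge1,\ \s\in\G).
\end{equation}
For $\M=\DMRD^\flat(\G)$ we also require \eqref{lindist} whenever
$\mu_d\subset\G$.
\end{defi}

\begin{prop}\label{first}
Let $\Phi,\Phi'\in\M(\kk)$ have the same image under $\varpi$ and agree in
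weights less than $n$. Then the weight $n$ part $\psi$ of $\Phi'-\Phi$ lies in
$\m_0(\kk)$.
\end{prop}

\begin{proof}
Subtracting the equations of weight $n$ for $\Phi$ and $\Phi'$ gives all the
conditions except \eqref{parity}. For $n=1$, that condition expresses the
equality of the two functions $a$. For $n=2$, it follows from \eqref{bern}.

Let $n\ge3$. Put $m=n-1$ and $c_\s=(\psi|y_{n,\s})$. On $\Q^2\times\G^2$ define
\[
G(u,v;\s,\tau)=\sum_{i,j}(\psi|x_0^ix_\s x_0^jx_\tau)\,(u+v)^iv^j,
\]
together with the involutions
\[
\alpha(u,v;\s,\tau)=(v,u;\tau,\s),\qquad
\beta(u,v;\s,\tau)=(-u,u+v;\tau/\s,\tau).
\]
The product $(\ad x_0)^i(x_\s)\,(\ad x_0)^j(x_\tau)$ contributes $u^iv^j$ to
$G(u,v;\s,\tau)$. The length two part of $\psi$ is a sum of commutators of such
factors, so $G+G\circ\alpha=0$. The term $\psi_\corr$ has length $n\ge3$.
Hence $\Delta_*$-primitivity gives
\[
G+G\circ\beta=-c_\tau\,h(u+v,v),\qquad h(s,t)=\sum_{i+j=m-1}s^it^j .
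\]
Here $r^3$ negates $u,v$ and inverts $\s,\tau$. Put
$e_\s=c_\s+(-1)^nc_{\s^{-1}}$. Lemma~\ref{dihedral} yields
\[
e_\tau\,h(u+v,v)+e_{\tau/\s}\,h(v,-u)+e_{\s^{-1}}\,h(-u,-u-v)=0 .
\]
At $(u,v)=(1,0)$ and $\tau=\s$, this reads $n\,e_\s+(-1)^ne_1=0$. Taking $\s=1$
gives $e_1=0$, and then $e_\s=0$ for all $\s$.
\end{proof}

\section{Tangent action}\label{action}

\begin{prop}\label{stable}
If $\psi\in\m_0(\kk)$ and $\Phi\in\M(\kk)$, then $\Exp(\psi)\circledast\Phi$ lies
in $\M(\kk)$ and has the same image as $\Phi$ under $\varpi$.
\end{prop}

For finite groups this is due to Racinet. The idea of the proof is also his
(see \cite[\S4]{R2} and the appendix of \cite{F}). We arrange it so as to obtain
formula \eqref{defect} without assuming \eqref{parity}, because
Section~\ref{exist} needs that case.

The operator $s_\psi$ preserves $\ker\rho=\ser Xx_0$, so it induces an operator
$s_\psi^Y$ on $\ser Y$. Since $d_\psi$ commutes with $t_\s$, we have
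\[
s_\psi\bigl(x_0^{n-1}x_\s\,t_\s v\bigr)
=\bigl(\psi x_0^{n-1}-x_0^{n-1}t_\s\psi\bigr)x_\s\,t_\s v
+x_0^{n-1}x_\s\,t_\s(s_\psi v).
\]
By \eqref{rho} and induction on length, it follows that
\begin{equation}\label{sY}
s^Y_\psi(w)=D_\psi(w)+w\,\rho(\psi),
\end{equation}
where $D_\psi$ is the derivation of $\ser Y$ given by
\[
D_\psi(y_{n,\s})=\rho\bigl((\psi x_0^{n-1}-x_0^{n-1}t_\s\psi)\,x_\s\bigr).
\]
This derivation preserves total colour and kills $y_{1,1}$.

For any derivation $D$ of $\ser Y$ which preserves total colour, put
\[
\mathrm{def}_n(D)=\Delta_*D(Y_n)-(D\otimes1+1\otimes D)\Delta_*Y_n .
\]
Then $D$ is a coderivation if and only if all the $\mathrm{def}_n(D)$ vanish.

Let $\partial$ be the derivation $x_0\mapsto1$, $x_\s\mapsto0$. Let $S$ be the
antipode for $\Delta$, which reverses a word of weight $p$ and multiplies it by
$(-1)^p$.

\begin{lemm}\label{key}
Let $\psi$ be homogeneous of weight $p\ge1$. Suppose that $\partial\psi=0$, that
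$S\psi=-\psi$, and that $\rho(\psi)$ is $\Delta_*$-primitive. Put
$c_\s=(\psi|y_{p,\s})$. Then for all $n\ge1$,
\begin{equation}\label{defect}
\mathrm{def}_n(D_\psi)=\sum_{i=0}^{p-1}
\bigl(Z_{-i}\otimes Y_{n+i}+Y_{n+i}\otimes Z_{-i}\bigr),
\end{equation}
where
\[
Z_{-i}=(-1)^i\binom{p-1}i\sum_\s\bigl(c_\s+(-1)^pc_{\s^{-1}}\bigr)\,y_{p-i,\s}.
\]
\end{lemm}

\begin{proof}
Since $\partial\psi=0$, the word $x_0^p$ does not occur in $\psi$. We can
therefore write
\[
\psi=\sum_j\psi_j\,x_0^j=\sum_{j,\tau}x_0^j\,x_\tau\,E_{j,\tau},
\]
where every word of $\psi_j$ ends in some $x_\s$. Put
\[
L_j=\rho(\psi_j),\qquad
R_j=\sum_\tau\rho\bigl(t_{\tau^{-1}}(E_{j,\tau}\,x_1)\bigr).
\]
For $n\in\Z$, define
\[
Z_n=\sum_{j=0}^{p-1}\bigl(L_jY_{n+j}-Y_{n+j}R_j\bigr).
\]
Summing the definition of $D_\psi(y_{n,\s})$ over $\s$ and using \eqref{rho}, we
find that $D_\psi(Y_n)=Z_n$ for $n\ge1$.

\emph{The $L_j$ and $R_j$ are primitive.} The equation $\partial\psi=0$ gives
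$(j+1)L_{j+1}=-\partial^YL_j$, where $\partial^Y$ is the derivation
$y_{n,\s}\mapsto(n-1)y_{n-1,\s}$. A check on generators shows that $\partial^Y$
is a coderivation. As $L_0=\rho(\psi)$ is primitive, so is every $L_j$.

Let $\theta$ be the anti-automorphism $y_{n,\s}\mapsto(-1)^ny_{n,\s^{-1}}$. It
commutes with $\Delta_*$. The word
$x_0^{n_1-1}x_{\s_1}\cdots x_0^{n_r-1}x_{\s_r}x_0^j$ contributes
$w=y_{n_1,\s_1}\cdots y_{n_r,\s_r/\s_{r-1}}$ to $L_j$. Its reverse contributes
\[
y_{n_r,\s_{r-1}/\s_r}\cdots y_{n_1,1/\s_1}=(-1)^{p-j}\theta(w)
\]
to $R_j$. Since $S\psi=-\psi$, the coefficients of these two words in $\psi$
differ by the factor $(-1)^{p-1}$. Hence $R_j=(-1)^{j+1}\theta(L_j)$, which is
primitive.

\emph{The formula.} By primitivity,
$\Delta_*Z_n=\sum_{l\ge0}(Z_{n-l}\otimes Y_l+Y_l\otimes Z_{n-l})$. For $n\ge1$,
the terms with $l<n$ add up to $(D_\psi\otimes1+1\otimes D_\psi)\Delta_*Y_n$.
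The other terms give \eqref{defect}.

\emph{The value of $Z_{-i}$.} The letter $y_{1,1}$ is primitive and is killed by
$D_\psi$. So the part of $\mathrm{def}_1(D_\psi)$ of total colour $1$ is zero.
Let $w$ be a word of length at least $2$ and of total colour $\s^{-1}$. By
\eqref{defect}, the coefficient of $w\otimes y_{1+i,\s}$ in that part is
$(Z_{-i}|w)$. Thus $Z_{-i}$ reduces to its length one part, which is that of
$L_i-R_i=L_i+(-1)^i\theta(L_i)$. The recursion for the $L_j$ shows that the
length one part of $L_i$ is $(-1)^i\binom{p-1}i\sum_\s c_\s y_{p-i,\s}$. The
stated value follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Put $\Phi'=\exp(s_\psi)(\Phi)$. The derivation $d_\psi$ sends letters to
primitive elements, and $\psi$ is primitive. So $s_\psi$ is a coderivation for
$\Delta$, and $\Phi'$ is group-like.

The length zero part of $\Phi$ is $1$, and $s_\psi$ raises length. Hence
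$\Phi'\equiv\Phi+\psi$ modulo words of length at least $2$. This gives
$(\Phi'|x_0)=(\Phi'|x_1)=0$ and $\Phi'_\corr=\exp(\psi_\corr)\Phi_\corr$.
Together with \eqref{parity}, it also gives $\varpi(\Phi')=\varpi(\Phi)$.

Let $\tilde\psi=\psi+\psi_\corr$. A primitive series with $(\psi|x_0)=0$
satisfies $\partial\psi=0$ and $S\psi=-\psi$. By \eqref{parity}, the series
$\psi_\corr$ involves only odd powers of $x_1$, so it satisfies these two
equations as well. Lemma~\ref{key} thus applies to each homogeneous component of
$\tilde\psi$, and all the $Z_{-i}$ vanish by \eqref{parity}. By \eqref{sY}, the
operator $s^Y_{\tilde\psi}$ is a coderivation for $\Delta_*$. Remark (b) of
Section~\ref{mt} gives
\[
\exp(s_{\tilde\psi})(\Phi_\corr\Phi)
=\exp(\psi_\corr)\,\Phi_\corr\,\Phi'=\Phi'_\corr\Phi' .
\]
Therefore $\Phi'_*=\exp(s^Y_{\tilde\psi})(\Phi_*)$ is group-like. The
distribution relations, when required, are preserved by remark (c).
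\end{proof}

\section{Transitivity}\label{trans}

We now prove parts (i) and (ii) of Theorem~\ref{main}. The method is that of
successive approximation, as in \cite{BN,R2}, used here to construct a slice.

The equations of $\m_0$ are linear, homogeneous and rational. So the weight $n$
part of $\m_0(\kk)$ is $\Hom_\Q(\mathfrak c_n,\kk)$, where $\mathfrak c_n$ is a
quotient of the $\Q$-span of the words of weight $n$. Choose a subspace
$\mathfrak s_n$ of that span which maps isomorphically onto $\mathfrak c_n$. Let
$\Sl\subset\M$ be the closed subscheme defined by $(\Phi|s)=0$ for all
$s\in\mathfrak s_n$ and all $n\ge1$.

Let $\Phi\in\M(\kk)$. By Proposition~\ref{stable} and remark (a), there is a
unique $\psi\in\m_0(\kk)$ with $\Exp(-\psi)\circledast\Phi\in\Sl(\kk)$. Indeed,
once $\psi$ is known in weights less than $n$, the equations of $\Sl$ in weight
$n$ prescribe its values on $\mathfrak s_n$. We obtain an isomorphism
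\begin{equation}\label{product}
\m_0\times\Sl\longrightarrow\M,\qquad
(\psi,\Sigma)\longmapsto\Exp(\psi)\circledast\Sigma ,
\end{equation}
compatible with the weight grading and with $\varpi$.

The map $\varpi$ is injective on $\Sl(\kk)$. For if two points of $\Sl(\kk)$ have
the same image, their first difference lies in $\m_0(\kk)$ by
Proposition~\ref{first}. It vanishes on $\mathfrak s_n$, so it is zero.

The series $1$ belongs to $\Sl(\kk)$ and lies over the vertex. Hence
$\M_0=\Exp(\m_0)$. This set is closed under inversion, and it is closed under
$\circledast$ by Proposition~\ref{stable}. So it is a group. By \eqref{product},
each non-empty fibre of $\varpi$ is a single orbit. The action is free because
it is a translation in $\MT(\G)$. This proves (i).

The algebra $\OO(\Sl)$ is graded, with $\Q$ in weight $0$. The fibre of $\Sl$
over the vertex has exactly one point over every $\kk$. Thus the image of
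$\OO(\K)_{>0}$ generates the ideal $\OO(\Sl)_{>0}$. By induction on the weight,
$\OO(\K)\to\OO(\Sl)$ is surjective. So $\varpi$ identifies $\Sl$ with a closed
subcone $\B$ of $\K$, and \eqref{product} gives
\[
\M\simeq\M_0\times\B,\qquad
\ZZ\simeq\OO(\B)\otimes\Sym\Bigl(\bigoplus_n\mathfrak c_n\Bigr).
\]
This proves (ii). It also shows that
\begin{equation}\label{J}
J=\ker\bigl(\OO(\K)\to\ZZ\bigr).
\end{equation}

\section{Existence of solutions}\label{exist}

It remains to prove Theorem~\ref{main}(iii). Its last assertion follows from
\eqref{J} and Proposition~\ref{weight2}. For the rest, we treat separately the
points of $\K$ where $\omega$ is invertible and those where it vanishes.

\subsection{Circular orders}

An \emph{ordered presentation} of $\G$ consists of a totally ordered abelian
group $\Lambda$, an element $z>0$, and an isomorphism $\Lambda/\Z z\simeq\G$,
such that each $\s\in\G$ has a representative $\tilde\s$ with $0\le\tilde\s<z$.
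This is the classical way to encode a circular order on a group (compare
\cite{Gh}). For a homomorphism $\ell:\Lambda\to\kk$, put
\[
a_\ell(1)=0,\qquad a_\ell(\s)=\ell(\tilde\s)-\tfrac12\ell(z)\ \ (\s\ne1),\qquad
\omega_\ell=\tfrac14\ell(z)^2 .
\]
This is a point of $\K(\kk)$. Indeed $\s^{-1}$ is represented by $z-\tilde\s$ for
$\s\ne1$, and in \eqref{cone} the sum $\tilde\s+\tilde\tau+\tilde\nu$ is $z$ or
$2z$.

\begin{lemm}\label{order}
Let $\kk$ be local and let $(a,\omega)\in\K(\kk)$. Suppose that
$\omega=\lambda^2/4$ with $\lambda$ invertible. Then
$(a,\omega)=(a_\ell,\omega_\ell)$ for some ordered presentation of $\G$ and some
$\ell$.
\end{lemm}

\begin{proof}
Put $g(1)=0$ and $g(\s)=a(\s)+\lambda/2$ for $\s\ne1$. Let
\[
\varepsilon(\s,\tau)=\bigl(g(\s)+g(\tau)-g(\s\tau)\bigr)/\lambda .
\]
This is $0$ if $\s$ or $\tau$ is $1$, and it is $1$ if $\tau=\s^{-1}\ne1$. In the
other cases \eqref{cone} says that it is idempotent, so it is $0$ or $1$. Thus
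$\varepsilon$ is a symmetric cocycle with values in $\{0,1\}\subset\Z$.

Let $\Lambda=\G\times\Z$ with the law
$(\s,m)+(\tau,n)=(\s\tau,m+n+\varepsilon(\s,\tau))$. The set $\{m\ge0\}$ is
closed under addition. For $\s\ne1$ we have $-(\s,m)=(\s^{-1},-m-1)$. So this set
contains exactly one of any two opposite non-zero elements, and it defines a
total order. Take $z=(1,1)$, $\tilde\s=(\s,0)$ and $\ell(\s,m)=g(\s)+m\lambda$.
\end{proof}

\begin{prop}\label{approx}
Let $P\in J$ be homogeneous. There is a finitely generated subgroup $\G_P$ of
$\G$ such that $P$ is represented by a polynomial in $\omega$ and the $a(\s)$,
$\s\in\G_P$, with the following property. For every ordered presentation
$(\Lambda,z)$ of $\G_P$, every $\kk$ and every $\ell:\Lambda\to\kk$, this
polynomial vanishes at $(a_\ell,\omega_\ell)$.
\end{prop}

\begin{proof}
Represent $P$ by a homogeneous polynomial, and substitute
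$a(\s)=[x_\s]-[x_{\s^{-1}}]$ and $\omega=-6[x_0x_1]$. By \eqref{J}, the result is
a polynomial combination of finitely many defining equations of $\M$. Let $T$ be
a finite subset of $\G$ containing every colour which occurs in this identity,
in words of either alphabet. Let $T$ also contain $\mu_d$ for each distribution
relation that is used. Let $\G_P$ be the subgroup generated by $T$.

Consider a homomorphism $\chi:\G_P\to\mu_N$ with $\chi(\s)\ne1$ for all
$\s\in T\setminus\{1\}$. We claim that relabelling colours by $\chi$ turns each
of the chosen equations into a defining equation of $\DMRD^\flat(\mu_N)$. The
products of words dual to $\Delta$ and $\Delta_*$, and the change of colours in
$\rho$, commute with any group homomorphism. The factor $\Phi_\corr$ and the
exponential in \eqref{dist} require us to recognise the initial letters equal to
$y_{1,1}$ or $x_1$. This is unaffected, since $\chi$ sends no other colour of
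$T$ to $1$. Finally, if a distribution relation of level $d$ is used, then $\chi$
maps $\mu_d$ isomorphically onto $\mu_d$. So it maps the $d$-th roots of a colour
bijectively onto those of its image. This proves the claim.

We may therefore evaluate the identity at $[w]=(\mathcal L_N|\chi(w))$. By
Proposition~\ref{poly}, $P$ vanishes at
\begin{equation}\label{special}
a(\s)=\pi i\,(1-2\vartheta_\s),\quad\omega=-\pi^2,\qquad\text{where }
\chi(\s)=e^{2\pi i\vartheta_\s},\ 0<\vartheta_\s<1,
\end{equation}
for $\s\in T\setminus\{1\}$.

Now fix an ordered presentation of $\G_P$. The group $\Lambda$ is finitely
generated and torsion-free, so it is free of finite rank. The finitely many
elements $z$, $\tilde\s$ and $z-\tilde\s$, for $\s\in T\setminus\{1\}$, are
positive. Hence no non-trivial non-negative rational combination of them is
zero. By Gordan's theorem on linear inequalities, some $\ell\in\Hom(\Lambda,\Q)$
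is positive on all of them. The set $\mathcal U$ of such $\ell$ is open and
non-empty, so it is Zariski dense.

For $\ell\in\mathcal U$, the formula
$\chi(\s)=\exp\bigl(2\pi i\,\ell(\tilde\s)/\ell(z)\bigr)$ defines a homomorphism
of the kind considered above, with $\vartheta_\s=\ell(\tilde\s)/\ell(z)$. Rescale
the point \eqref{special} by $-\ell(z)/2\pi i$, according to weight. It becomes
$(a_\ell,\omega_\ell)$. Since $P$ is homogeneous, $P(a_\ell,\omega_\ell)=0$ on
$\mathcal U$. This expression is a polynomial with rational coefficients in the
values of $\ell$ on a basis of $\Lambda$. It is therefore the zero polynomial,
and it vanishes over every $\kk$.
\end{proof}

\subsection{Homomorphisms}

A group which contains a non-cyclic finite subgroup has no ordered presentation,
but its cone can still have many points with $\omega=0$. These are reached by an
explicit formula, modelled on the differential equation of multiple
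polylogarithms in their arguments.

\begin{prop}\label{hom}
Let $a:\G\to\kk$ be a homomorphism. Put $\psi=\frac12\sum_\s a(\s)x_\s$, and let
$\delta$ be the derivation $x_0\mapsto0$, $x_\s\mapsto a(\s)[x_0,x_\s]$. Then
\[
\Phi=\exp(s_\psi-\delta)(1)
\]
belongs to $\DMR(\G)(\kk)$, and $\varpi(\Phi)=(a,0)$.
\end{prop}

\begin{proof}
Both $s_\psi$ and $\delta$ are coderivations for $\Delta$, so $\Phi$ is
group-like. Its length zero part is $1$, and its length one part is
$\sum_{n\ge1}(-\delta)^{n-1}(\psi)/n!$. The latter does not involve $x_1$,
because $a(1)=0$. Hence $(\Phi|x_0)=(\Phi|x_1)=0$, $\Phi_\corr=1$ and
$\varpi(\Phi)=(a,0)$.

Since $a(\s_i)-a(\s_{i-1})=a(\s_i/\s_{i-1})$, the operator $\delta$ induces
through $\rho$ the derivation $\delta^Y:y_{n,\s}\mapsto a(\s)y_{n+1,\s}$. Put
$A_n=\sum_\s a(\s)y_{n,\s}$ for $n\ge1$. As $a$ is a homomorphism,
\[
\Delta_*A_{n+1}=\sum_{k=1}^{n+1}
\bigl(A_k\otimes Y_{n+1-k}+Y_{n+1-k}\otimes A_k\bigr).
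\]
We have $\delta^Y(Y_n)=A_{n+1}$ for $n\ge1$. So the terms with $k\ge2$ add up to
$(\delta^Y\otimes1+1\otimes\delta^Y)\Delta_*Y_n$, and
\[
\mathrm{def}_n(\delta^Y)=A_1\otimes Y_n+Y_n\otimes A_1 .
\]
Lemma~\ref{key} applies to $\psi$ with $p=1$ and gives $Z_0=A_1$. Thus $D_\psi$
has the same defect as $\delta^Y$, and $D_\psi-\delta^Y$ is a coderivation. By
\eqref{sY}, so is $s^Y_\psi-\delta^Y$. Therefore
$\Phi_*=\exp(s_\psi^Y-\delta^Y)(1)$ is group-like.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $P\in J$ be homogeneous. Consider the ring
$\OO(\K)[\omega^{-1},\lambda]/(\lambda^2-4\omega)$, which is free of rank $2$
over $\OO(\K)[\omega^{-1}]$. In each of its local rings, apply Lemma~\ref{order}
to the universal point restricted to $\G_P$. Proposition~\ref{approx} shows that
$P$ vanishes there. Hence $P=0$ in $\OO(\K)[\omega^{-1}]$, so a power of
$\omega$ kills $P$.

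To show that $P$ is nilpotent, it remains to check that it vanishes at each
point $(a,0)$ over a field. At such a point, \eqref{cone} and the oddness of $a$
say that $a$ is a homomorphism. For $\M=\DMR(\G)$, we conclude by
Proposition~\ref{hom}. For $\M=\DMRD^\flat(\G)$, the group $\G_P\subset\C^*$ is
finitely generated with cyclic torsion, so it embeds in $\R/\Z$. Its preimage
$\Lambda\subset\R$, with $z=1$, is an ordered presentation. Let $\ell$ be the
composite of $\Lambda\to\G_P$ with $a$. Then $(a_\ell,\omega_\ell)=(a,0)$ on
$\G_P$, and Proposition~\ref{approx} applies. \qed

\section{Consequences and conclusion}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Theorem~\ref{main}, $\B$ and $\K$ have the same reduced scheme, and $\ZZ$ is a
polynomial algebra over $\OO(\B)$.

\emph{Parts} (i) \emph{and} (ii). Consider a point of $\K$ over an algebraically
closed field. If $\omega=0$, then $a$ is a homomorphism on a finite group, so
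$a=0$. If $\omega\ne0$, Lemma~\ref{order} gives an ordered presentation. The
group $\Lambda$ is torsion-free and contains $\Z z$ with index $N$. So it is
isomorphic to $\Z$, with $z=N$. Then $\G$ is cyclic, and the point lies on one of
the lines \eqref{line}.

Conjugate embeddings give the same line, with $\lambda$ replaced by $-\lambda$.
For real $\lambda\ne0$, the function $a$ takes its extreme values exactly at
$\iota^{-1}(e^{\pm2\pi i/N})$. So the line determines $\iota$ up to conjugation.
Distinct lines meet only at the vertex, since their projections to the space of
functions $a$ are distinct lines through $0$.

\emph{Part} (iii). Since $J$ vanishes in weights at most $2$, we may compute in
$\OO(\K)$. In weight $2$, this algebra is spanned by $\omega$ and $(p^2-1)/8$
monomials in the $a(\s)$. There is one relation \eqref{cone} for each triple, up
to permutation and inversion. Up to permutation, $p-1$ triples have a repeated
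entry and $(p-1)(p-5)/6$ have distinct entries. Inversion acts freely on them.
So there are $(p^2-1)/12$ relations.

These relations are linearly independent. Suppose that
\[
\sum\gamma(\s,\tau)\Bigl(\bigl(a(\s)+a(\tau)+a(\nu)\bigr)^2-\omega\Bigr)=0,
\]
where the sum runs over the ordered triples in \eqref{cone}, and where $\gamma$
is invariant under permutation and inversion of the triple. For
$\tau\ne\s^{\pm1}$, the coefficient of $a(\s)a(\tau)$ gives
$\gamma(\s,\tau)=\gamma(\s,\tau^{-1})$. Hence
\[
\gamma(\s,\s^j)=\gamma(\s,\s^{-j-1})=\gamma(\s,\s^{j+1})\qquad(1\le j\le p-3).
\]
So $\gamma(\s,\tau)$ depends only on $\s$, and by symmetry it is constant. The
coefficient of $\omega$ then gives $\gamma=0$. Therefore
$\dim\OO(\K)_2=(p^2-1)/24+1$.

The $(p-1)/2$ lines are linearly independent in the space of odd functions on
$\mu_p$. Indeed, by Fourier analysis on $(\Z/p)^*$, this amounts to the
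non-vanishing of the Bernoulli numbers $B_{1,\chi}$ of the odd Dirichlet
characters modulo $p$ \cite[Ch.~4]{Wa}. We may thus take the lines as coordinate
axes. The reduced quotient of $\OO(\K)$ then has dimension $(p-1)/2$ in weights
$1$ and $2$. So there is no nilpotent in weight $1$, and the nilradical has
dimension
\[
\frac{p^2-1}{24}+1-\frac{p-1}2=\frac{(p-5)(p-7)}{24}
\]
in weight $2$. As there is no nilpotent in weight $1$, the nilradical of $\ZZ$
has the same dimension in weight $2$.

\emph{Part} (iv). In weight $1$, the dimension of $\OO(\B)$ is half the number of
$\s$ with $\s^2\ne1$. Its reduced quotient has dimension at most $\varphi(N)/2$
in that weight if $\G$ is cyclic, and dimension $0$ otherwise. So if $\B$ is
reduced, then $\G$ has exponent $2$, or it is cyclic and every element has order
$1$, $2$ or $N$. In the latter case $N$ is $4$ or a prime. Part (iii) excludes
the primes $p\ge11$.

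Conversely, $\K$ is a reduced point if $\G$ has exponent $2$, and it is a line
for $\mu_3$ and $\mu_4$. For $p=5$ or $7$, eliminate $\omega$ and use the
coordinates above. By (iii), the ideal of $\K$ contains all products of two
distinct coordinates. These generate the ideal of the union of the axes, so $\K$
is reduced. In all these cases $J=0$, because $J$ consists of nilpotents.
\end{proof}

The number in (iii) is the genus of $X_1(p)$. The count resembles that of Manin
symbols, which Goncharov \cite{Go} related to double logarithms at roots of
unity. Equation \eqref{three} also has the same shape as the relations between
Eisenstein series by which Borisov, Gunnells and Popescu \cite{BGP} cut out
$X_1(p)$. Here the degenerate triples add the relations \eqref{bern}, and only
finitely many points of the projective cone survive.

For infinite groups we obtain the following criterion.

\begin{coro}
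The formal value $\zeta(2)=[x_0x_1]$ is nilpotent in $\OO(\DMR(\G))$ if and only
if $\G$ has a finite subgroup which is not cyclic.
\end{coro}

\begin{proof}
By Theorem~\ref{main}, $\zeta(2)$ is nilpotent if and only if $\omega$ is
nilpotent in $\OO(\K(\G))$. This ring is the direct limit of the $\OO(\K(\G'))$
over the finitely generated subgroups $\G'$. If some finite subgroup is not
cyclic, then $\omega$ is nilpotent by Theorem~\ref{finite}(ii). Otherwise every
$\G'$ embeds in $\R/\Z$. The inclusion $\ell$ of its preimage in $\R$ then gives
a real point with $\omega=1/4$.
\end{proof}

The structure of $\DMR(\G)$ over its special fibre is thus known over all
reduced rings, and over all rings where $\omega$ is invertible. What remains is
to decide whether $J$ is always zero, that is, whether the quadrics \eqref{cone}
are the only equations of the base.

\section{Table of dimensions}

The entries below, for $\DMR(\mu_p)$, follow from the proof of
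Theorem~\ref{finite}.

\begin{center}
\begin{tabular}{|l|ccccccc|}
\hline
$p$ & 5 & 7 & 11 & 13 & 17 & 19 & 23\\
\hline
irreducible components & 2 & 3 & 5 & 6 & 8 & 9 & 11\\
dimension of $\OO(\B)$ in weight $2$ & 2 & 3 & 6 & 8 & 13 & 16 & 23\\
dimension of the nilradical in weight $2$ & 0 & 0 & 1 & 2 & 5 & 7 & 12\\
\hline
\end{tabular}
\end{center}

\end{document}
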